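\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\DeclareMathOperator{\divi}{div}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}

\begin{document}

\title[Vanishing and torsion-freeness for adjoint pairs]{A direct proof of vanishing and torsion-freeness for adjoint pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Meng's vanishing and torsion-freeness theorems for relatively abundant twists of klt pairs. A dimension count and differentiation in the function field take the place of the structure theorem for nef and abundant divisors.
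\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we simplify the proofs of the two main theorems of F.~Meng's article \cite{Men21}. The ground field is $\C$.

Koll\'ar established vanishing and torsion-freeness for higher direct images of canonical bundles in \cite{Kol86}, and the extension to klt pairs can be found in \cite{EV92, Kol95}. Twists by nef and abundant divisors, and by multiplier ideals, are treated in \cite[Corollary 6.17]{EV92} and \cite[Theorem 3.2]{EP08}. Meng showed that abundance is needed only on the generic fiber. His vanishing theorem reads as follows; the terminology is recalled in Definition \ref{def}.

\begin{thm}[{\cite[Theorem 1.1]{Men21}}]\label{main1}
Consider a klt pair $(X,\Delta)$, a morphism $f$ from $X$ onto a normal projective variety $Y$, a nonzero ideal sheaf $\fa\subseteq\cO_X$ and a rational number $c>0$. Suppose that $L$ and $N$ are $\Q$-Cartier $\Q$-divisors on $X$ and $Y$ respectively, that $L\otimes\fa^c$ is nef and $f$-abundant, and that $N$ is nef and big. Then every Cartier divisor $D\equiv K_X+\Delta+L+f^*N$ satisfies
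$$H^i\big(Y, R^jf_*\big(\cO_X(D)\otimes\cJ((X,\Delta);\fa^c)\big)\big)=0\qquad (i>0,\ j\geq0).$$
\end{thm}

For torsion-freeness, nefness over $Y$ is enough.

\begin{thm}[{\cite[Theorem 1.2]{Men21}}]\label{main2}
Take $(X,\Delta)$, $f$, $\fa$ and $c$ as in Theorem \ref{main1}. Suppose that $L$ is a $\Q$-Cartier $\Q$-divisor on $X$ for which $L\otimes\fa^c$ is $f$-nef and $f$-abundant. Then for every Cartier divisor $D\equiv K_X+\Delta+L$ and every $j\geq 0$, the sheaf
$$R^jf_*\big(\cO_X(D)\otimes\cJ((X,\Delta);\fa^c)\big)$$
has no torsion.
\end{thm}

The proofs in \cite{Men21} rest on the relative form of Kawamata's structure theorem, see \cite[Proposition 2.1]{Kaw85} and \cite[Proposition 6-1-3]{KMM87}. It says that, on a birational model, a relatively nef and abundant divisor is pulled back from a relatively nef and big one. To prove it, one resolves the relative Iitaka fibration, flattens it, and shows by intersection theory and the Hodge index theorem that the divisor descends. Another proof in the absolute case, through the nef reduction and the negativity lemma, is given in \cite{Cha22}. For Theorem \ref{main2}, Meng also needs two results on relative asymptotic multiplier ideals. Reducing to the globally abundant case would not avoid the structure theorem, since \cite{EV92, EP08} use it as well. Analytic vanishing theorems such as those of \cite{MQZ26} take as input a semipositive singular metric, and one with the right multiplier ideal would still have to be constructed.

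We use none of these tools. Both theorems follow in a few lines from Koll\'ar's theorem for klt pairs, which is also the starting point of \cite{Men21}, and from the next proposition, which we prove directly from the definition of abundance.

\begin{prop}\label{key}
Let $(X,\Delta)$ be a klt pair with $X$ smooth, $f\colon X\to Y$ a surjective morphism of projective varieties and $A$ an ample Cartier divisor on $Y$. If $L$ is an $f$-nef and $f$-abundant $\Q$-divisor, then there are a rational number $t\geq0$ and an effective $\Q$-divisor
$$B\sim_\Q L+tf^*A$$
such that $(X,\Delta+B)$ is klt. If $L$ is nef, $t$ can be taken arbitrarily small.
\end{prop}

The idea is easiest to state when $Y$ is a point and $L$ is effective. There is a divisor $G$ such that $|mL+G|$ is free for all $m\geq0$. By abundance, the sections of all the divisors $mL+G$ together span a finite-dimensional vector space over the field generated by the sections of the multiples of $L$. The coordinates on this vector space are differential operators, so they raise pole orders by an amount independent of $m$. They therefore turn sections of $mL+G$ into sections of $(m+a)L$ for a fixed $a$, and the resulting sections have a base locus which is bounded independently of $m$.

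Our contribution is this argument, and not the statement of Proposition \ref{key}, which can be extracted from the proofs in \cite{Men21}. For $Y$ a point, the statement and its relatives are known consequences of Kawamata's theorem, see \cite{MR97, Rus07} and \cite[Section 5]{CDB11}. Using the free systems $|mL+G|$ to bound base loci is the idea behind Wilson's theorem on nef and big divisors, see \cite{Wil81} and \cite[Theorem 2.3.9]{Laz04}. Our proof reduces to that one when $L$ is big. The algebraic input, Lemma \ref{dual}, is classical, and bounding poles by differentiation is familiar from Wronskian arguments over function fields.

\section{Preliminaries}\label{sec2}

Varieties are projective, and the boundary of a pair is an effective $\Q$-divisor. Our references are \cite{KM98} for singularities of pairs and \cite{Laz04} for positivity and multiplier ideals. For a divisor $M$ on a smooth variety $X$, we regard $\cO_X(M)$ as a subsheaf of the function field, so that
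$$H^0(X,M)=\{u\in\C(X)^*\mid \divi u+M\geq0\}\cup\{0\}.$$

\begin{defi}\label{def}
Let $f\colon X\to Y$ be surjective, with $X$ normal and with generic fiber $X_\eta$. A $\Q$-Cartier $\Q$-divisor $L$ is \emph{$f$-abundant} if its Iitaka dimension and numerical dimension on $X_\eta$ satisfy
$$\kappa(X_\eta,L)=\kappa_\sigma(X_\eta,L)\geq0.$$
Given $\fa$ and $c$, choose a log resolution $\varphi\colon W\to X$ with $\fa\cdot\cO_W=\cO_W(-Z)$. One calls $L\otimes\fa^c$ \emph{nef}, \emph{$f$-nef} or \emph{$f$-abundant} when $\varphi^*L-cZ$ has the corresponding property with respect to $f\circ\varphi$. The choice of $\varphi$ does not matter.
\end{defi}

We count dimensions on $X_\eta$ over $\C(Y)$. Passing to the Stein factorization, as in \cite{Men21}, leaves the scheme $X_\eta$ unchanged and only divides these dimensions by a constant.

Suppose that $X$ is smooth and that $L$ is Cartier, $f$-nef and $f$-abundant, and put $\kappa=\kappa(X_\eta,L)$. We use abundance only through the following two growth estimates.
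\begin{enumerate}
\item[(a)] For some $\alpha>0$, we have $h^0(X_\eta,mL)\geq\alpha m^\kappa$ for all sufficiently large and divisible $m$.
\item[(b)] If $G$ is a divisor with $h^0(X_\eta,mL+G)=\chi(X_\eta,mL+G)$ for all $m\geq0$, then this polynomial in $m$ has degree at most $\kappa$.
\end{enumerate}
The first is the basic property of the Iitaka dimension. The second holds because $\kappa_\sigma$ is by definition the largest order of growth of the functions $h^0(X_\eta,mL+G)$, see \cite[Chapter V]{Nak04}. If the numerical dimension of a nef divisor is defined by intersection numbers, as in \cite{Kaw85}, then (b) follows from Riemann--Roch.

Next, we state Koll\'ar's theorem in the form that we need.

\begin{thm}[{\cite[Theorem 10.19]{Kol95}}]\label{kollar}
Let $(X,\Delta)$ be a klt pair with $X$ smooth, and let $f$ map $X$ onto a normal projective variety $Y$. Suppose that $D\equiv K_X+\Delta+f^*N$, with $D$ Cartier and $N$ a $\Q$-Cartier $\Q$-divisor on $Y$. Then all the sheaves $R^jf_*\cO_X(D)$ are torsion-free. If $N$ is ample, they have no higher cohomology.
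\end{thm}

The last preliminary is a form of the Wronskian criterion for linear independence \cite[Chapter II]{Klc73}, and also a special case of the Jacobson density theorem. We include the proof. For a subfield $\K\subseteq\C(X)$ containing $\C$, a \emph{differential operator over $\K$} is a finite sum of compositions of $\K$-derivations of $\C(X)$ and multiplications by elements of $\C(X)$. Such an operator is $\K$-linear.

\begin{lemma}\label{dual}
Assume that $\K$ is algebraically closed in $\C(X)$. If $s_1,\dots,s_r\in\C(X)$ are linearly independent over $\K$, then there are differential operators $P_1,\dots,P_r$ over $\K$ with $P_i(s_j)=\delta_{ij}$.
\end{lemma}

\begin{proof}
By induction on $r$, we have operators $Q_i$ with $Q_i(s_j)=\delta_{ij}$ for $i,j<r$. If all the $Q_i(s_r)$ lie in $\K$, put $Q=\mathrm{id}-\sum_{i<r}s_iQ_i$. Otherwise some $Q_i(s_r)$ is transcendental over $\K$. As the characteristic is zero, there is then a $\K$-derivation $\partial$ which does not kill it, and we put $Q=\partial\circ Q_i$. In both cases $Q$ kills $s_1,\dots,s_{r-1}$ but not $s_r$. Take $P_r=Q(s_r)^{-1}Q$ and $P_i=Q_i-Q_i(s_r)P_r$ for $i<r$.
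\end{proof}

\section{Vanishing and torsion-freeness}\label{sec3}

We begin with Proposition \ref{key}, and then deduce the two theorems together.

\begin{proof}[Proof of Proposition \ref{key}]
If $(t,B)$ works for a positive integer multiple $kL$, then $(t/k,B/k)$ works for $L$. After replacing $L$ by a divisor linearly equivalent to such a multiple, we may thus assume that $L$ is Cartier and that $L|_{X_\eta}$ is effective.

Put $H=f^*A$ and $G=K_X+(\dim X+1)\Theta$, where $\Theta$ is very ample on $X$. For $m\geq0$ the divisor $mL+\Theta$ is $f$-ample. Hence we can set
$$L_m=mL+b_mH,$$
with an integer $b_m\geq0$ chosen so that $L_m+\Theta$ is ample. If $L$ is nef, we take $b_m=0$. By Kodaira vanishing, $\cO_X(L_m+G)$ is $0$-regular with respect to $\Theta$, so it is globally generated \cite[Theorem 1.8.5]{Laz04}.

\medskip
\noindent\emph{Step 1. The field $\K$.}
Let $\cS$ be the union of the linear systems $|aL+bH|$ over all integers $a,b\geq0$. Call a prime divisor \emph{special} if it is a component of a member of $\cS$. Since $\cS$ is closed under addition, any divisor whose components are special is bounded above by a member of $\cS$. A prime divisor which does not dominate $Y$ lies in the pullback of a member of some $|bA|$, so it is special. Adding a suitable such pullback to $L$ makes it effective, so all components of $L$ are special too. Define
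$$\K=\{u\in\C(X)\mid\text{every pole of $u$ is special}\}.$$
This ring is an intersection of valuation rings, hence integrally closed in $\C(X)$. If $0\neq u\in\K$, choose $S\in\cS$ bounding the polar divisor of $u$. Then $S+\divi u$ belongs to $\cS$ and contains the zeros of $u$, so $1/u\in\K$. Thus $\K$ is a field, and it is algebraically closed in $\C(X)$.

\medskip
\noindent\emph{Step 2. A dimension count.}
The spaces $V_m=H^0(X_\eta,mL+G)\subseteq\C(X)$ increase with $m$, and $V_m$ contains $H^0(X,L_m+G)$. We claim that the $\K$-span $V$ of their union has finite dimension over $\K$.

By Kodaira vanishing on $X_\eta$ and (b), the function $p(m)=\dim_{\C(Y)}V_m$ is a polynomial of degree at most $\kappa$. Suppose that $s_1,\dots,s_r\in V_l$ are linearly independent over $\K$. By Step 1 we have $H^0(X_\eta,mL)\subseteq\K$, so the subspaces $s_iH^0(X_\eta,mL)$ of $V_{m+l}$ form a direct sum. Therefore (a) gives
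$$r\alpha m^\kappa\leq p(m+l)$$
for infinitely many $m$. It follows that $r\alpha$ is at most the coefficient of $m^\kappa$ in $p(m)$. This bound does not depend on $l$, and the claim is proved.

Fix a $\K$-basis $s_1,\dots,s_r$ of $V$ and operators $P_i$ as in Lemma \ref{dual}. Being $\K$-linear, they restrict to the coordinate functions on $V$:
\begin{equation}\label{coord}
P_i(u)\in\K\quad\text{and}\quad u=\sum_{i=1}^r P_i(u)s_i\qquad\text{for all }u\in V.
\end{equation}

\medskip
\noindent\emph{Step 3. A uniform bound on base ideals.}
The $P_i$ are built from finitely many rational functions and rational vector fields. Let $R$ be a reduced divisor containing their poles and the supports of $L$, $H$ and $G$. A vector field which is regular at the generic point of a prime divisor preserves the local ring there, and lowers the order of any rational function along that divisor by at most one. Hence there is an integer $e\geq 0$, depending only on the $P_i$, such that
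$$P_i\big(H^0(X,M)\big)\subseteq H^0(X,M+eR)$$
for every divisor $M$ supported on $R$. Choose $S\in\cS$ whose coefficient along each special prime divisor is at least that of $G+eR$. Then for all $m\geq0$,
\begin{equation}\label{incl}
P_i\big(H^0(X,L_m+G)\big)\subseteq H^0(X,L_m+S).
\end{equation}
Indeed, along a special prime divisor the required inequality holds by the choice of $S$. Along any other prime divisor, $L_m+S$ has coefficient zero, and $P_i(u)$ has no pole because it lies in $\K$.

Fix a divisor $G'\geq G$ with $s_1,\dots,s_r\in H^0(X,G')$, and let $\fb_m$ be the base ideal of $|L_m+S|$. Since $\cO_X(L_m+G)$ is globally generated, \eqref{coord} and \eqref{incl} give
$$\cO_X(L_m+G)\subseteq\fb_m\cdot\cO_X(L_m+S+G').$$
In other words, the fixed effective divisor $F=S+G'-G$ satisfies
\begin{equation}\label{bound}
\cO_X(-F)\subseteq\fb_m\qquad\text{for all }m\geq0.
\end{equation}

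\medskip
\noindent\emph{Step 4. Conclusion.}
Write $S\sim aL+bH$ with $a,b\geq0$. Take $m$ so large that $q=m+a\geq2$ and $(X,\Delta+\frac1qF)$ is klt. Let $T\in|L_m+S|$ be general, and let $\pi$ be a log resolution of $(X,\Delta+F)$ and $\fb_m$. By \eqref{bound} we have $\pi^*T\leq\pi^*F+T'$, where $T'$ is a general member of a free linear system. By Bertini's theorem, $(X,\Delta+\frac1qT)$ is klt. We can therefore take
$$B=\frac1qT\sim_\Q L+tH,\qquad t=\frac{b_m+b}{m+a}.$$
If $L$ is nef, then $b_m=0$, so $t$ tends to $0$ as $m$ grows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
For Theorem \ref{main2}, set $N=0$. We first make the usual reduction to a log resolution, as in \cite{EP08, Men21}. Let $\varphi\colon W\to X$ be a log resolution of $(X,\Delta)$ and $\fa$, and write
$$\fa\cdot\cO_W=\cO_W(-Z),\qquad K_W+\Gamma=\varphi^*(K_X+\Delta)+cZ.$$
The pair $(W,\{\Gamma\})$ is log smooth and klt, and $D_W=\varphi^*D-\lfloor\Gamma\rfloor$ satisfies
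$$D_W\equiv K_W+\{\Gamma\}+(\varphi^*L-cZ)+(f\circ\varphi)^*N.$$
Thus $D_W-K_W-\{\Gamma\}$ is $\varphi$-nef, and it is $\varphi$-big because $\varphi$ is birational. Relative Kawamata--Viehweg vanishing \cite[Theorem 1-2-3]{KMM87} then gives $R^k\varphi_*\cO_W(D_W)=0$ for $k>0$. Since $\cJ((X,\Delta);\fa^c)=\varphi_*\cO_W(-\lfloor\Gamma\rfloor)$ by definition, we obtain
$$R^j(f\circ\varphi)_*\cO_W(D_W)\cong R^jf_*\big(\cO_X(D)\otimes\cJ((X,\Delta);\fa^c)\big).$$
So we may assume that $X$ is smooth and $\fa=\cO_X$. Fix an ample Cartier divisor $A$ on $Y$.

For Theorem \ref{main1}, Kodaira's lemma provides an effective $\Q$-Cartier $\Q$-divisor $E$ on $Y$ such that $N-\varepsilon E$ is ample for all rational $0<\varepsilon\leq1$. Fix such an $\varepsilon$ with $(X,\Delta+\varepsilon f^*E)$ klt. Apply Proposition \ref{key} to this pair, with $t$ so small that $N-\varepsilon E-tA$ is ample. Then
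$$D\equiv K_X+(\Delta+\varepsilon f^*E+B)+f^*(N-\varepsilon E-tA),$$
and Theorem \ref{kollar} gives the vanishing.

For Theorem \ref{main2}, apply Proposition \ref{key} to $(X,\Delta)$. Then
$$D\equiv K_X+(\Delta+B)+f^*(-tA),$$
and Theorem \ref{kollar} gives the torsion-freeness.
\end{proof}

\section{An application}\label{sec4}

The inclusion \eqref{bound} also extends Wilson's theorem from big to abundant divisors. Boundedness results of this kind are due to Mourougane and Russo \cite{MR97}; here we obtain one without any birational modification.

\begin{coro}\label{wilson}
Let $L$ be an effective, nef and abundant divisor on a smooth projective variety $X$. Then there is an effective divisor $F_0$ such that the base ideal of $|mL|$ contains $\cO_X(-F_0)$ for every $m\geq1$.
\end{coro}

\begin{proof}
Run Steps 1--3 of the proof of Proposition \ref{key} with $Y$ a point. There is no need to replace $L$, and $S\sim aL$. By \eqref{bound}, the base ideal of $|mL|$ contains $\cO_X(-F)$ for $m\geq a$. For $m<a$ it contains $\cO_X(-aL)$. Take $F_0=F+aL$.
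\end{proof}

A well-known example shows where the argument stops when $L$ is only nef.

\begin{exa}
Let $X$ be the ruled surface over an elliptic curve associated with the nonsplit extension of the trivial line bundle by itself, and let $L$ be the section with $L^2=0$. Then $L$ is nef and $|mL|=\{mL\}$ for all $m\geq1$, see \cite[Example 1]{Rus07}. So the conclusion of Corollary \ref{wilson} fails. With $Y$ a point, the only special prime divisor is $L$ and $\K=\C$, while $h^0(X,mL+G)$ grows linearly in $m$. The space $V$ of Step 2 therefore has infinite dimension.
\end{exa}

\end{document}
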